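\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Population Monte Carlo algorithms\\ with a fixed mean number of walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Population Monte Carlo approximates a product of $n$ non-negative matrices
by $K$ walkers. It converges as $K\to\infty$, but its estimate of the growth
rate keeps a ``population control bias'' of order $1/K$ as $n\to\infty$.
We determine, up to logarithmic factors, the cost of removing this bias.
We assume that the column sums of each partial product differ by at most a
factor $R$; no mixing condition or spectral gap is required.
We give an on-line algorithm with $K$ walkers {\it on average\/} whose error
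in the growth rate is $\sqrt{R/(nK)}$, up to logarithms, for all $n$ and $K$.
We prove that no algorithm of the same mean cost has an error of smaller
order than $\sqrt{R/(nK)}$. We also prove that the fluctuation of the
population is necessary. If an algorithm never extracts more information
from one matrix than $K$ walkers do, then reducing its worst-case bias by a
factor $d$ below $R/K$ costs a variance exponential in $d$.
\end{abstract}

\begin{quote}
{\small {\bf Keywords:} sequential Monte Carlo, transfer-matrix Monte Carlo,
population control bias, multilevel Monte Carlo, communication complexity}
\end{quote}

\section{Introduction}

In this paper, we study population Monte Carlo algorithms in the limit of
many iterations. Iba~\cite{Iba} described quantum Monte Carlo,
transfer-matrix Monte Carlo, particle filters and polymer growth algorithms
as one method for multiplying non-negative matrices. He identified the
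unbiasedness behind its convergence when the number $K$ of walkers grows
and the number $n$ of matrices is fixed. He also warned that nothing is
guaranteed when $n$ grows and $K$ is fixed.

The difficulty appears in the logarithm of the total weight $Z$ of the
product, which is a free energy, a log-likelihood or a ground-state energy,
depending on the field. Each reconfiguration of the walkers lowers the
expected estimate of $\log Z$ by an amount of order $1/K$, and these losses
add up. The usual corrections need a system that forgets its past
sufficiently fast.

Our aim is to find out what is possible {\it without\/} forgetting.
Let $R$ bound the ratio between the future weights of two states, and put
\begin{equation}\label{x}
x=\frac{nR}{K}.
\end{equation}
For $x\le1$ we show that the standard algorithm, whose error in $\log Z$ is
$O(\sqrt x)$, is optimal up to a constant factor. For large $x$ the answer
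depends on the meaning of ``$K$ walkers''. The smallest possible worst-case
root-mean-square error obeys the following bounds, where $c$ and $C$ are
positive absolute constants and the dimension is large.
\begin{center}
\begin{tabular}{l|cc}
 & lower bound & upper bound\\ \hline
$K$ walkers on average & $c\sqrt x$ & $C\sqrt{x\log R}\,\log x$\\
at most $K$ walkers ($K\ge R$) & $c\,x/\log x$ & $Cx$
\end{tabular}
\end{center}
The bound $Cx$ is that of the standard algorithm. To our knowledge the other
three are new. The lower bounds are {\it not\/} restricted to algorithms
that use walkers. They hold for any method that extracts the same number of
bits from the matrices, by any computation and in any order.

In Sec.~\ref{overview}, we state the algorithm and the results, and discuss
earlier work. Sec.~\ref{examples} gives examples. The upper and lower bounds
are proved in Sec.~\ref{upper} and Sec.~\ref{lower}, respectively.

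\section{An Overview}\label{overview}

\subsection{Algorithm -- Fixed Population}\label{fixed}

Let $G^0,\ldots,G^{n-1}$ be non-negative $M\times M$ matrices. For an
interval $J=[s,u)$ of integer times, define
\begin{equation}
h_J(j)=\sum_i\,(G^{u-1}\cdots G^s)(i,j),\qquad Z_J=h_J(1).
\end{equation}
We write $W^t=h_{[t,t+1)}$ for the column sums of $G^t$. The target is
$\log Z$, where $Z=Z_{[0,n)}$, and $n^{-1}\log Z$ is called the growth
rate~\footnote{Starting from state 1 is no restriction. Any initial
probability vector can be supplied as a first matrix all of whose columns
equal that vector.}. Fix $R\ge3$ and put $\ell=\log R$. The input is
{\it admissible\/} if
\begin{equation}\label{adm}
R^{-1}\le W^t(j)\le R,\qquad h_J(j)\le R\,h_J(j')
\end{equation}
for all $t,J,j,j'$. The first condition is a normalization, since it follows
from the second after $G^t$ is divided by $W^t(1)>0$. The matrices may be
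reducible and may depend on $t$ in an arbitrary way.

A {\it run\/} on $J$ with $K$ walkers places all of them at state 1, and
repeats the following steps for $t\in J$.
\begin{itemize}
\item {\sf STEP A}: Weights.\\
Compute the mean $\overline W_t$ of $W^t$ over the walkers. Round
$\log\overline W_t$ down to a multiple of $1/K$ and add it to the output.
\item {\sf STEP B}: Reconfiguration.\\
Draw $K$ parents independently from the walkers, with probabilities
proportional to $W^t$.
\item {\sf STEP C}: Random walk.\\
Independently, move each parent from its state $j$ to $i$ with probability
$G^t(i,j)/W^t(j)$.
\end{itemize}
This is the standard algorithm; the rounding only serves to count bits
later. We denote the output by $Y_J(K)$, and write
$\|Y\|=(\E Y^2)^{1/2}$.

\begin{proposition}\label{standard}
For an admissible input and $x_J=|J|R/K$,
\[
-x_J\le\E\,Y_J(K)-\log Z_J\le0,\qquad
\|Y_J(K)-\log Z_J\|\le x_J+\sqrt{x_J}.
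\]
\end{proposition}

Bounds of this form are known (see Sec.~\ref{origins}). We include a short
proof because the dependence on $R$ matters here.

\subsection{Algorithm -- Fluctuating Population}\label{new}

The new algorithm makes short runs with few walkers, and corrects them by
rare long runs with many walkers. Given an integer $K\ge1$, define $x$ by
eq.~(\ref{x}), and define integers $\Lambda$ and $\kappa$ by
\begin{equation}\label{param}
\Lambda=\max\{1,\lceil\log_4x\rceil\},\qquad
\frac{K\ell}{6R\Lambda}<2^\kappa\le\frac{K\ell}{3R\Lambda}.
\end{equation}
The {\it levels\/} are $k=k_0,\ldots,k_1$, where $k_0=\max\{\kappa,0\}$ and
$k_1=k_0+\Lambda-1$. The intervals of level $k$ are the non-empty sets
$[j2^k,(j+1)2^k)\cap[0,n)$. Put
\begin{equation}
K_k=2^k\lceil R/\ell\rceil,\qquad \pi_k=2^{\kappa-k}.
\end{equation}
For every level $k$ and every interval $J$ of that level, do the following,
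using independent random numbers for all choices and runs.
\begin{enumerate}
\item {\sf STEP 1}: Activation.\\
With probability $\pi_k$, go on to {\sf STEP 2}. Otherwise skip $J$.
\item {\sf STEP 2}: Comparison of two scales.\\
If $k=k_0$, compute $D_J=Y_J(K_k)$. If $k>k_0$, compute
\begin{equation}
D_J=Y_J(K_k)-\sum_{J'}Y_{J'}(K_{k-1}),
\end{equation}
where $J'$ runs over the one or two intervals of level $k-1$ in $J$.
\item {\sf STEP 3}: Accumulation.\\
Add $D_J/\pi_k$ to the output $Y$.
\end{enumerate}
All levels can be run simultaneously, so that $G^t$ is used only at time $t$.

\begin{theorem}\label{main}
For all $n$, $K$, $M$ and every admissible input, the expected number of
walkers at each time is at most $K$, and
\begin{equation}
\|Y-\log Z\|\le31\,\Lambda\sqrt{x\log R}.
\end{equation}
The number of walkers never exceeds $6\max\{K,R\}\max\{1,\sqrt x\}$.
\end{theorem}

For fixed $R$ and $K$, even $K=1$, the error in the growth rate is therefore
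$O(n^{-1/2}\log n)$, uniformly in the dimension and in the input.

\subsection{The Role of the Fluctuation}\label{role}

To compare with other methods, we need a measure of cost that does not
mention walkers. A {\it question\/} is an arbitrary $\{0,1\}$-valued function
of one of the matrices. An {\it algorithm\/} draws random numbers $\omega$,
asks questions that depend on $\omega$ and on the earlier answers, and
outputs a real number $Y$. Its computing time and memory are unlimited, and
it may return to a matrix many times. Put
\begin{equation}
S=2K\lceil\log_2M\rceil.
\end{equation}
The algorithm has {\it peak cost\/} $K$ if it never asks more than $S$
questions about any one matrix. It has {\it mean cost\/} $K$ if the expected
total number of questions is at most $nS$ on every admissible input.

Suppose $M\ge R^2$. A run with $K$ walkers has peak cost $K$. Indeed, it
obtains from $G^t$ only $K$ new positions and the rounded logarithm, which
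takes at most $2K\ell+2\le M^K$ values. Consequently the algorithm of
Sec.~\ref{new} has mean cost $K$. Any on-line algorithm with $S$ bits of
memory also has peak cost $K$, even if it inspects every entry of the
current matrix. The same is true of an algorithm that makes $p$ passes with
$S/p$ bits.

In the following statements, $c$ and $C$ are suitable positive absolute
constants. We have not tried to optimize them.

\begin{theorem}\label{meanlb}
Let $n\ge2$, $nK\ge R$ and $M\ge(nRK)^C$. For every algorithm of mean cost
$K$, there is an admissible input on which
\[
\|Y-\log Z\|\ge c\sqrt x.
\]
\end{theorem}

\begin{theorem}\label{peaklb}
Let $d\ge4$ be an integer, $K\ge R$, $x\ge Cd$ and $M\ge(2^dK)^C$. There is a
family of distributions on admissible inputs with the following property.
For every algorithm of peak cost $K$, some member of the family gives
\begin{equation}\label{tradeoff}
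|\E(Y-\log Z)|\ge\frac{c\,x}{d}\qquad\mbox{or}\qquad
\Var(Y-\log Z)\ge\frac{c\,x\,e^d}{d}.
\end{equation}
Here the averages are over both the input and $\omega$.

In particular, if $K\ge R$, $x\ge C$ and $M\ge(nK)^C$, every algorithm of
peak cost $K$ has an admissible input on which
$\|Y-\log Z\|\ge c\,x/\log x$.
\end{theorem}

The inputs in Theorem~\ref{peaklb} consist of independent, identically
distributed blocks whose law does not depend on $n$. Thus
eq.~(\ref{tradeoff}) applies as $n\to\infty$ with $d$, $K$ and $M$ fixed. In
both theorems the matrices are sparse: the number of non-zero entries in a
column is polynomial in $n,R,K$ and independent of $M$.

Theorem~\ref{peaklb} also shows that the occasional large populations in
Theorem~\ref{main} are needed. For large $x$, an error near $\sqrt x$
requires a peak cost near $nR/\sqrt x=K\sqrt x$. For $K\ge R$, the algorithm
of Sec.~\ref{new} is therefore optimal in both mean and peak cost, up to
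logarithmic factors. We do not know whether these factors can be removed.

\subsection{Relation to Known Corrections}

Hetherington~\cite{H84} analyzed the population control bias and its
correction by the product of past normalizing factors. In practice this
product is truncated to a window~\cite{UNR}, which must be longer than the
relaxation time. The statistical error grows with the window, and the
resulting loss of efficiency is well documented~\cite{BM,BYP}. Another
common remedy is extrapolation in $1/K$.

Both remedies post-process runs of bounded size, so they have bounded peak
cost. Theorem~\ref{peaklb} shows that, for general products, no such remedy
avoids an exponential price in variance. This is a worst-case statement.
Its inputs keep their memory for about $dK/R$ steps, and their matrices
change with time. It does not exclude efficient corrections for rapidly
mixing systems or for the powers of a single matrix.

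\subsection{Origins}\label{origins}

Error bounds for a fixed population in terms of ratios like
eq.~(\ref{adm}) are developed in~\cite{DM,CDG}. Under mixing assumptions,
B\'erard, Del Moral and Doucet~\cite{BDD} proved a normal limit for the error
in $\log Z$ when $K$ is proportional to $n$. Its mean and variance are both
proportional to $n/K$, so both terms of Proposition~\ref{standard} occur.

Recent lower bounds concern particular algorithms or other tasks. Le Fay,
Chopin and Vihola~\cite{LCV} give a lower bound on the asymptotic variance of
a specific sampler. For the task of sampling, Golowich {\it et al.}~\cite{Gol}
show that filters without lookahead need $\Omega(\log n/\log\log n)$
particles when future weights are known within a constant factor.

The telescoping sum and its random sampling in Sec.~\ref{new} come from
multilevel Monte Carlo~\cite{Giles,McL,RG}. Jasra, Law and Yu~\cite{JLY}
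randomized the number of particles to debias a filter at a fixed time.
Our addition is to increase the length of a run together with its
population, and to control the cuts between runs by eq.~(\ref{adm}) alone.

The lower bounds borrow three ideas. The first part of Lemma~\ref{info}
follows the method of Hadar, Liu, Polyanskiy and Shayevitz~\cite{HLPS},
which builds on~\cite{LCV}. Our extra factor $1/(r\log q)$ gives the correct
dependence on $R$ and $M$; the use of a pointer and a set to gain a
logarithm is familiar from lifting theorems~\cite{GPW,CFKMP}.
Lemma~\ref{erase} is a form of the coupling lemma for random
systems~\cite{MPR,LM}. Finally, we hide a bit by Massey's secret sharing
scheme~\cite{Mas}, in the manner of the wire-tap channel~\cite{Wyn}.
We prove the versions that we need.

\section{Examples}\label{examples}

We indicate how eq.~(\ref{adm}) arises in the fields surveyed in~\cite{Iba}.
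The matrices are normalized as in Sec.~\ref{fixed}, and a value of $R$ below
3 is replaced by 3. Note that Theorem~\ref{main} needs a known bound $R$.
It concerns $\log Z$, and not the normalized final vector.

\subsection{Quantum Many-Body Problems}

Let $G^t=G$ have a positive left eigenvector $\psi$ with eigenvalue
$\lambda$. With importance sampling, $\psi$ is the ratio of the ground state
to the guiding function. Since
\[
\lambda^{|J|}\frac{\psi(j)}{\max\psi}\le h_J(j)\le
\lambda^{|J|}\frac{\psi(j)}{\min\psi},
\]
we can take $R=(\max\psi/\min\psi)^2$, and $|\log Z-n\log\lambda|\le\ell$.
Hence $Y/n$ converges to $\log\lambda$ at a fixed mean population, at a rate
that does not involve the spectral gap.

\subsection{Lattice Spin Systems and Filtering}

The ratio condition holds if $G^t(i,j)\le R\,G^t(i,j')$ for all indices.
For a spin system on a strip whose energy between adjacent rows is at most
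$B$ in absolute value, this gives $R=e^{2\beta B}$ at inverse temperature
$\beta$. Theorem~\ref{main} then applies to the free energy of every
realization of the disorder. It does not remove the exponential dependence
on the width, which is contained in $R$.

For a hidden Markov model, the same argument applies if the probabilities
of reaching any given state from two others have ratio at most $R$.
We obtain the log-likelihood of every data sequence of positive likelihood.

\subsection{Polymer Science}

In chain growth, a state records all earlier bonds, and so is never
forgotten. Consider a lattice chain with translation-invariant pair
energies, bounded in absolute value by $U(k)$ for monomers at distance $k$
along the chain. The interaction across any cut is at most
$B=\sum_kkU(k)$ in absolute value. If this is finite, we can take
$R=e^{2\beta B}$. Strict self-avoidance is not covered, because a trapped
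chain has future weight zero.

\section{Proofs of the Upper Bounds}\label{upper}

\subsection{A Single Run}

\begin{lemma}\label{mean}
Let $z_1,\ldots,z_K$ be independent and identically distributed in $[1,R]$,
and let $\xi=(z_1+\cdots+z_K)/(K\,\E z_1)$. Then
\[
0\le-\E\log\xi\le\frac{R-1}{K},\qquad \E(\log\xi)^2\le\frac{R-1}{K}.
\]
\end{lemma}

\begin{proof}
Take one more copy $z_{K+1}$, and let $z$ be the sum of all $K+1$ variables.
We have $z_i/(z-z_i)\le(z_i/z)(1+R/K)$. By independence and symmetry,
\[
\E\,\xi^{-1}=\E\frac{Kz_{K+1}}{z-z_{K+1}}
=\frac{K}{K+1}\E\sum_{i=1}^{K+1}\frac{z_i}{z-z_i}
\le1+\frac{R-1}{K+1}.
\]
Now use $\E\xi=1$, together with $1-\xi\le-\log\xi\le\xi^{-1}-1$ and
$(\log\xi)^2\le\xi+\xi^{-1}-2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{standard}]
Let $J=[s,u)$, let $\mu_t$ denote the average over the walkers at time $t$,
and put $h_t=h_{[t,u)}$ with $h_u=1$. Define
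\[
\xi_t=\overline W_t\,\mu_{t+1}(h_{t+1})/\mu_t(h_t),
\]
so that $\prod_{t\in J}\xi_t=Z_J^{-1}\prod_{t\in J}\overline W_t$. Given the
past, $\mu_{t+1}(h_{t+1})$ is an average of $K$ independent, identically
distributed values with mean $\mu_t(h_t)/\overline W_t$. By
eq.~(\ref{adm}), Lemma~\ref{mean} applies to $\xi_t$ conditionally on the
past, after a rescaling.

Thus $\sum_t\log\xi_t$ is the sum of a centered martingale of variance at
most $x_J$ and a term in $[-|J|(R-1)/K,\,0]$. Rounding adds a term in
$[-|J|/K,\,0]$. Both claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

If $J$ consists of $J'$ followed by $J''$, then $Z_J/Z_{J'}$ is a weighted
average of $h_{J''}$. By eq.~(\ref{adm}),
\begin{equation}\label{cut}
|\log Z_J-\log Z_{J'}-\log Z_{J''}|\le\ell.
\end{equation}
We also note from eq.~(\ref{param}) that
\begin{equation}\label{kappa}
n\ell\,2^{-\kappa}\le6x\Lambda.
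\end{equation}

{\it Cost.} An active interval of level $k$ uses at most
$\frac32K_k\le3\cdot2^kR/\ell$ walkers at a time. Each level therefore uses
at most $3\cdot2^\kappa R/\ell\le K/\Lambda$ walkers on average. If all levels
are active, the total is at most $6\cdot2^{k_1}R/\ell$. The stated maximum
follows from $2^{k_0}R/\ell\le\max\{K,R\}$ and
$2^{\Lambda-1}\le\max\{1,\sqrt x\}$.

{\it Bias.} The expectations telescope, and $\E Y=\sum_J\E Y_J(K_{k_1})$,
where the sum is over the intervals of level $k_1$. By
Proposition~\ref{standard}, this differs from $\sum_J\log Z_J$ by at most
$n\ell2^{-k_1}$. There are at most $n2^{-k_1}$ cuts between these intervals.
By eqs.~(\ref{cut}) and (\ref{kappa}),
\[
|\E Y-\log Z|\le2n\ell\,2^{-k_1}\le24x\Lambda2^{-\Lambda}\le24\Lambda\sqrt x.
\]

{\it Variance.} Let $J$ have level $k$, and put $v=|J|2^{-k}\le1$.
Proposition~\ref{standard} gives
\begin{equation}\label{one}
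\|Y_J(K_k)-\log Z_J\|\le\ell v+\sqrt{\ell v}\le2\ell\sqrt v.
\end{equation}
Suppose $k>k_0$. The corresponding numbers for the subintervals add up to
$2v$, so their errors contribute at most $4\ell\sqrt v$ to $\|D_J\|$.
A cut is present only if $v>1/2$, and it then contributes at most
$\ell\le2\ell\sqrt v$. Hence $\|D_J\|\le8\ell\sqrt v$, and the contribution
of $J$ to $Y$ has variance at most $64\ell^2v/\pi_k$.

This variance bound also holds for $k=k_0$. If $\kappa\ge0$, then $\pi_k=1$
and we use eq.~(\ref{one}). If $\kappa<0$, then $|J|=v=1$ and
$|D_J|\le2\ell$.

The contributions are independent, and the numbers $v$ of level $k$ add up
to $n2^{-k}$. Therefore
\[
\Var\,Y\le64\Lambda\ell^2n2^{-\kappa}\le384\,\ell x\Lambda^2.
\]
Adding the squared bias gives $\|Y-\log Z\|^2\le960\,\ell x\Lambda^2$. \qed

\section{Proofs of the Lower Bounds}\label{lower}

We hide a small change of the growth rate in a correlation between two
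consecutive matrices. Below, $H$, $I$ and $D(\cdot\|\cdot)$ denote entropy,
mutual information and relative entropy, with natural logarithms.
``Distance'' means total variation distance, which is at most $\sqrt{D/2}$
by Pinsker's inequality. The sequence of answers is denoted by $\Pi$.

\subsection{A Hidden Correlation}

Let $r\ge3$ be an integer, and let $q\ge e^8$ be a multiple of $r$.
A {\it pair\/} $(a,b)$ consists of a point $a\in\{1,\ldots,q\}$ and a set
$b\subset\{1,\ldots,q\}$ of size $q/r$. Let $P_0$ be the uniform law on
pairs. For $0\le\theta\le1/2$, let $P_\theta$ have density $1+\theta\phi$
with respect to $P_0$, where
\begin{equation}
\phi(a,b)=\frac{r\one\{a\in b\}-1}{r-1}.
\end{equation}
Both marginals of $P_\theta$ are uniform, and
$P_\theta(a\in b)=(1+\theta)/r$.

\begin{lemma}\label{info}
Let $(a_i,b_i)$, $i=1,\ldots,\nu$, be independent with law $P_\theta$.
Suppose each question is a function of ${\bf a}=(a_i)$ alone or of
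${\bf b}=(b_i)$ alone, and the expected number of questions is at most $Q$.
Then the law $\mathcal L_\theta$ of $(\omega,\Pi)$ satisfies
\[
D(\mathcal L_\theta\|\mathcal L_0)\le
\theta^2\left(\frac{128\,Q}{(r-1)\log_2q}+8\nu q^{-1/4}\right).
\]
\end{lemma}

\begin{proof}
The bound is affine in $Q$, so we may fix $\omega$. The possible values of
$\Pi$ then form a prefix code, and $H(\Pi)\le Q\log2$. The inputs leading to
a given value of $\Pi$ form a product of a set of ${\bf a}$'s and a set of
${\bf b}$'s.

{\it Reduction to one pair.} For $\theta=0$, the vectors ${\bf a}$ and
${\bf b}$ are independent given $\Pi$. The relative entropy of a joint law
from any product law is at least its mutual information. The chain rule
thus gives
$D(\mathcal L_\theta\|\mathcal L_0)\le I({\bf a};{\bf b})-I({\bf a};{\bf b}|\Pi)$,
where informations are computed under $P_\theta$. Put
$V_i=(\Pi,a_{<i},b_{>i})$. Since
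$I({\bf a};{\bf b}|\Pi)=\sum_iI(a_i;{\bf b}|\Pi,a_{<i})\ge\sum_iI(a_i;b_i|V_i)$,
\begin{equation}\label{single}
D(\mathcal L_\theta\|\mathcal L_0)\le
\sum_i\bigl\{I(a_i;b_i)-I(a_i;b_i|V_i)\bigr\}.
\end{equation}
By the independence of the pairs,
\[
I(a_i;V_i|b_i)=I(a_i;\Pi|a_{<i},b_{\ge i})\le I(a_i;\Pi|a_{<i},{\bf b}).
\]
The right sides add up to at most $H(\Pi)$. The same argument works with the
roles of $a,b$ exchanged and the order reversed. Hence
\begin{equation}\label{gamma}
\sum_i\gamma_i\le2Q\log2,\qquad
\gamma_i:=I(a_i;V_i|b_i)+I(b_i;V_i|a_i).
\end{equation}

{\it Change of measure.} Fix $i$ and drop it from the notation. Given
$a_{<i}$ and $b_{>i}$, the variables $a_{>i}$ and $b_{<i}$ are independent.
So the probability of $V=v$ given $(a,b)$ is a function of $a$ times a
function of $b$. Let a prime indicate the law in which $(a,b)\sim P_0$ and
$V$ has this same conditional law. Under the primed law, $a$ and $b$ are
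independent given $V$. Call their conditional densities $f_V$ and $g_V$,
relative to the uniform laws.

Put $\phi_0=\E'(\phi|V)$, $\phi_1=\E'(\phi|a,V)$ and $\phi_2=\E'(\phi|b,V)$.
The true laws of $V$, $(a,V)$ and $(b,V)$ have densities $1+\theta\phi_0$,
$1+\theta\phi_1$ and $1+\theta\phi_2$ relative to the primed ones. Therefore
\begin{equation}\label{chi}
I(a;b)-I(a;b|V)
=\E\log\frac{(1+\theta\phi_1)(1+\theta\phi_2)}{1+\theta\phi_0}
\le\theta^2\,\E'(\phi_1^2+\phi_2^2).
\end{equation}
Here we used $\E\log(1+\theta\phi_0)\ge0$ and $\log(1+z)\le z$.

Given $b$, the true law of $a$ is an equal mixture of the uniform law and
another law. Mutual information is concave in the input law, so
$I(a;V|b)\ge\frac12I'(a;V|b)=\frac12I'(a;V)$, and likewise for $b$. Let
$\mathcal B$ be the event that $f_V(a)>q^{1/4}$ or $g_V(b)>q^{1/4}$.
The function $z\log z-z+1$ is non-negative, and is at least $(z\log q)/8$ for
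$z>q^{1/4}$. Integrating it at $z=f_V$ and $z=g_V$ gives
\begin{equation}\label{heavy}
P'(\mathcal B)\le\frac{8\{I'(a;V)+I'(b;V)\}}{\log q}\le\frac{16\gamma}{\log q}.
\end{equation}

{\it The estimate for one pair.} For uniform $b$, the mean of
$\phi(a,b)\phi(a',b)$ is $1/(r-1)$ if $a=a'$, and $-1/\{(r-1)(q-1)\}$
otherwise. Hence the operator with kernel $\phi$, between the $L^2$ spaces of
the uniform laws, has squared norm $1/\{(r-1)(q-1)\}\le1/q$.

Restriction to $\mathcal B^c$ sets $f_V$ and $g_V$ to zero where they exceed
$q^{1/4}$. The resulting functions are bounded by $q^{1/4}$, and their
squared $L^2$ norms are at most $q^{1/4}$. Consequently
\[
\E'\bigl\{\E'(\phi\one_{\mathcal B^c}|b,V)^2\bigr\}\le q^{-1/2},\qquad
|\E'\phi\one_{\mathcal B}|=|\E'\phi\one_{\mathcal B^c}|\le q^{-1/4}.
\]
Since $\phi^2=\{(r-2)\phi+1\}/(r-1)$, the second bound gives
$\E'\phi^2\one_{\mathcal B}\le q^{-1/4}+P'(\mathcal B)/(r-1)$.
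Splitting $\phi$ over $\mathcal B$ and $\mathcal B^c$ and using Jensen's
inequality on the first part, we find
\[
\E'\phi_2^2\le4q^{-1/4}+\frac{2P'(\mathcal B)}{r-1}.
\]
The adjoint operator gives the same bound for $\phi_1$. The lemma now
follows from eqs.~(\ref{single})--(\ref{heavy}).
\end{proof}

\subsection{From Pairs to Matrices}

Put $r=\lceil R\rceil$, and let $q$ be the largest multiple of $r$ not
exceeding $\sqrt M$. We will choose an integer $m$ below. The lower bounds on
$M$ in the theorems ensure that
\[
M\ge(2R)^{16},\qquad m\le M^{1/16},\qquad q\ge\sqrt M/2\ge e^8.
\]
Consider the states $(i,a)$ with $1\le i\le m$ and $1\le a\le q$.
A {\it round\/} consists of two matrices built from $m$ independent pairs
with law $P_\theta$.
\begin{itemize}
\item The first matrix sends every state to each of the states $(i,a_i)$,
$i=1,\ldots,m$, with weight $1/m$.
\item The second matrix is diagonal. Its entry at $(i,a)$ is
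$1+(r/8)\one\{a\in b_i\}$, which lies in $[1,R/2]$.
\end{itemize}
Here and below, we bring the dimension up to $M$ by adding unreachable states
whose columns copy that of state 1.

A round multiplies the total weight of any vector by
\begin{equation}
F=1+\frac{r}{8m}\sum_{i=1}^m\one\{a_i\in b_i\},\qquad \E F=\frac{9+\theta}{8}.
\end{equation}
For $t\le T$ independent rounds and $m\ge TR$, Lemma~\ref{mean} gives
\begin{equation}\label{conc}
\Bigl\|\sum_{j=1}^t\log F_j-t\log\frac{9+\theta}{8}\Bigr\|\le2\sqrt{TR/m}.
\end{equation}
Each matrix depends only on points or only on sets, so Lemma~\ref{info}
applies to $T$ rounds with $\nu=Tm$. Our choices give $S/\log_2q\le12K$,
$r-1\ge2R/3$ and $mq^{-1/4}\le1/R$. If the expected number of questions is
at most $3TS$, then
\begin{equation}\label{KL}
D(\mathcal L_\theta\|\mathcal L_0)\le7000\,\theta^2\,TK/R.
\end{equation}

\subsection{Proof of Theorem~\ref{meanlb}}

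Use $T=\lfloor n/2\rfloor\ge n/3$ independent rounds, followed by an identity
matrix if $n$ is odd. Every such input is admissible. Compare the parameters
$0$ and $\theta=c_1\sqrt x/n$. Since $nK\ge R$, we have $\theta\le c_1$.
By eq.~(\ref{KL}), the relative entropy is at most $7000c_1^2$. For a small
constant $c_1$, the two laws of $Y$ are therefore at distance at most $1/4$.

The two centers $T\log(9/8)$ and $T\log\{(9+\theta)/8\}$ differ by some
$g\ge c_1\sqrt x/30$. For one of the parameters, $Y$ differs from the
corresponding center by at least $g/2$ with probability at least $3/8$.
Its root-mean-square deviation from that center is then at least $0.3g$.

Take $m=\lceil C_1nRK\rceil$ with a large constant $C_1$. As $x\ge1/K$,
eq.~(\ref{conc}) shows that $\log Z$ is within $0.1g$ of the center in the
same norm. Thus $\|Y-\log Z\|\ge0.2g$ for the random input, and hence for
some fixed input. \qed

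\subsection{Two Tools for Amplification}

Eq.~(\ref{KL}) hides a bit for about $K/R$ steps, but only with a constant
leak. An algorithm could accumulate these leaks over a long input. We make
the leak exponentially small by dividing a secret among several such bits.

Consider a finite collection of random matrices with one of two finitely
supported laws, indexed by $s=0,1$. A {\it history\/} $y$ is a sequence of
questions and answers, with at most $S$ questions about each matrix. It is
{\it complete\/} if no further question is allowed. Let $P^s(y)$ be the
probability that the matrices give the answers in $y$. A function $w$ on
histories is {\it additive\/} if $w(y)=w(y,\chi,0)+w(y,\chi,1)$ for every
allowed next question $\chi$. Both $P^0$ and $P^1$ are additive.

\begin{lemma}\label{erase}
Suppose that, for every deterministic strategy within this budget, the two
laws of $\Pi$ are at distance at most $\eta<1$. Then there is an additive $w$
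with $w(\emptyset)=1-\eta$ and $0\le w\le\min\{P^0,P^1\}$.
\end{lemma}

\begin{proof}
Put $v=\min\{P^0,P^1\}$ on complete histories, and
$v(y)=\min_\chi\{v(y,\chi,0)+v(y,\chi,1)\}$ on the others. There are only
finitely many different questions on the supports. Backward induction gives
$v\le\min\{P^0,P^1\}$ everywhere. It also shows that $1-v(\emptyset)$ is the
largest distance attained by a strategy, so $v(\emptyset)\ge1-\eta$.

Start from $w(\emptyset)=1-\eta$. For each $y$ and $\chi$, divide $w(y)$
between the two answers in proportion to their values of $v$. Forward
induction gives $w\le v$. If both values vanish, then $w(y)=0$ and we assign
zero to both.
\end{proof}

\begin{lemma}\label{code}
For $d\ge4$, there is a binary linear code of length $10d$ such that distinct
codewords differ in more than $d$ places, and any $d$ coordinates of a
uniform codeword are independent fair bits.
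\end{lemma}

\begin{proof}
Take the code $\{(z,zA)\}$ with a uniformly random $5d\times5d$ binary matrix
$A$. A fixed non-zero word belongs to it with probability at most $2^{-5d}$,
and the same holds for the dual code. There are at most $2^{4.7d}$ words of
weight at most $d$. Since $2\cdot2^{-0.3d}<1$, some $A$ excludes all non-zero
such words from both codes. Their exclusion from the dual means that any $d$
coordinate functionals are linearly independent.
\end{proof}

We call the first coordinate of a codeword its {\it secret}, and the other
$L=10d-1$ coordinates its {\it shares}. Any $d-1$ shares are independent of
the secret. On the other hand, the secret can be decoded from all the shares
even if fewer than $d/2$ of them are wrong.

\subsection{Proof of Theorem~\ref{peaklb}}

We construct a block of matrices whose exact product decodes a secret, while
an algorithm of peak cost $K$ almost never learns anything about it.

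Fix an odd constant $\rho$ with the following property: if $\rho$ independent
bits are each correct with probability at least $0.55$, their majority is
wrong with probability at most $1/200$. With large constants $C_2$ and $C_3$,
put
\[
T=\lceil C_2K/R\rceil,\quad \theta=9(e^{1/(4T)}-1),\quad
\epsilon=\frac1{100\rho L},\quad m=\lceil C_3T^2Rd^2\rceil.
\]
Then $\theta\le3/T\le1/2$ and $(1+\theta/9)^T=e^{1/4}$. A state is now
$(\sigma,i,a)$, with a label $\sigma\in\{0,1\}^{\rho L}$. The hypothesis on
$M$ ensures $2^{\rho L}mq\le M$.

{\it Construction of a block.} Given a secret $u\in\{0,1\}$, draw a uniform
codeword with that secret. The block contains $L$ {\it groups}, one for each
share. A group has $\rho$ {\it units}, and a unit has $T$ rounds. Number the
units of the block by $j=1,\ldots,\rho L$.

Suppose unit $j$ belongs to the group of a share $s$. Each of its rounds has
two independent families of $m$ pairs, indexed by $e=0,1$. Family $e$ has
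parameter $\theta_e=\theta\one\{e=s\}$. The round acts on $(i,a)$ as before,
using the family $e=\sigma_j$, and leaves the label unchanged. The one
exception is the first matrix of the unit, which begins by resetting
$\sigma_j$ to $0$ or $1$ with weight $1/2$ each.

Write $F^e_t$ for the factor of round $t$ and family $e$ in a unit.
We condition each group on the event that, in all its units,
\begin{equation}\label{good}
\Bigl|\sum_{t'=1}^t\log F^e_{t'}-t\log\frac{9+\theta_e}{8}\Bigr|\le\epsilon
\qquad(t\le T,\ e=0,1).
\end{equation}
By eq.~(\ref{conc}) and Markov's inequality, this event fails with
probability at most $8\rho T^2R/(m\epsilon^2)\le1/400$. Given the shares,
the groups are independent.

The block ends with a fixed diagonal matrix with entries
$e^{\delta(\sigma)/4}$. To obtain $\delta(\sigma)\in\{0,1\}$, take the
majority of the label bits in each group, and then take the secret of a
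codeword whose shares are nearest to these $L$ bits. Ties are broken in a
fixed way.

A block has $2T\rho L+1=O(dK/R)$ matrices. Since $x\ge Cd$, we can fit
$N\ge cx/d$ blocks into $n$ steps, filling the remainder with identity
matrices. The blocks are independent, and each secret equals 1 with
probability $p$. The values $p\in[1/4,3/4]$ give the family in the theorem.

{\it Admissibility.} The column sums of each matrix lie in $[1,R]$. A column
sum of a partial product depends on the starting state through only three
factors.
\begin{itemize}
\item If the product begins with the diagonal matrix of a round, there is a
factor in $[1,R/2]$.
\item The subsequent rounds of the current unit give a factor that may depend
on $\sigma_j$. By eq.~(\ref{good}), its two values have ratio at most
$e^{1/4+4\epsilon}$.
\item The last matrix of the current block, if included, gives a weighted
average of numbers in $[1,e^{1/4}]$.
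\end{itemize}
Later units and blocks reset their label bits before using them, so their
factors do not depend on the starting state. The ratio of two column sums is
thus at most $(R/2)e^{1/2+4\epsilon}\le R$.

{\it The product decodes the secret.} In unit $j$, let
$\Phi^e_j=\prod_{t\le T}F^e_t$. From any starting state, the block multiplies
the total weight by
\[
Z_{\rm block}=\bigl\langle e^{\delta(\sigma)/4}\bigr\rangle
\prod_{j=1}^{\rho L}\frac{\Phi^0_j+\Phi^1_j}{2}.
\]
In the average $\langle\cdot\rangle$, the bits $\sigma_j$ are independent, with
probabilities proportional to $\Phi^0_j$ and $\Phi^1_j$. By eq.~(\ref{good}),
each bit equals its share with probability at least
$1/(1+e^{-1/4+2\epsilon})\ge0.55$. The expected number of wrong majorities is
at most $L/200\le d/20$. By Markov's inequality, $\delta(\sigma)=u$ with
probability at least $0.9$.

It follows that $\log\langle e^{\delta(\sigma)/4}\rangle$ is within $0.03$ of
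$u/4$. The logarithm of the product over $j$ is within $\rho L\epsilon=0.01$
of the constant $z_0=\rho L\log\{(9/8)^T(1+e^{1/4})/2\}$. Hence
\begin{equation}\label{block}
|\log Z_{\rm block}-z_0-u/4|\le0.04.
\end{equation}
Moreover, $\log Z$ is the sum of the $N$ independent terms
$\log Z_{\rm block}$.

{\it The algorithm rarely sees the secret.} Consider one group, and any
strategy with at most $S$ questions about each of its matrices. Before the
conditioning in eq.~(\ref{good}), compare its law with the law in which both
families have parameter zero. The family $e\ne s$ has the same law in both
cases and can be included in $\omega$. Eq.~(\ref{KL}), applied to $\rho T$
rounds, bounds the relative entropy by $63000\rho/C_2$.

For large $C_2$, the laws of the answers for $s=0$ and $s=1$ are therefore at
distance at most $1/200$. After conditioning, the distance is at most
$\eta=1/100$. Lemma~\ref{erase} gives a decomposition $P^s=w+(P^s-w)$ into two
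non-negative additive functions, of masses $1-\eta$ and $\eta$.

Now take any algorithm of peak cost $K$ on the whole input. Given $\omega$
and all shares, the probability of a possible sequence of answers is
$\prod_gP^{s_g}(y_g)$, where $y_g$ is the history of the questions about group
$g$. Expand this product as
\[
\sum_{\mathcal E}\ \prod_{g\notin\mathcal E}w(y_g)
\prod_{g\in\mathcal E}(P^{s_g}-w)(y_g),
\]
where $\mathcal E$ runs over the sets of groups. By additivity, the term of
$\mathcal E$ has total mass $\eta^{|\mathcal E|}(1-\eta)^{NL-|\mathcal E|}$ when
summed over the answers, however the questions are interleaved.
We may thus regard $\mathcal E$ as a random set that contains each group
independently with probability $\eta$, independently of $\omega$ and the
codewords. Given $\mathcal E$, the law of $(\omega,\Pi)$ depends only on the
shares in $\mathcal E$.

Call a block {\it open\/} if at least $d$ of its groups lie in $\mathcal E$.
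This has probability at most $\binom Ld\eta^d\le(10e\eta)^d\le e^{-d}$.
By Lemma~\ref{code}, given $\mathcal E$ and the secrets, the law of
$(\omega,\Pi)$ depends only on the secrets of the open blocks.

{\it Bias and variance.} We may assume that $Y$ has a finite second moment on
the finitely many inputs in the support, since otherwise the variance is
infinite. Let $f(p)=\E_pY$, a polynomial in $p$, and let $u_k$ be the secret
of block $k$. We have just seen that $p$ affects the law of $Y$ only through
the open secrets. Differentiation and the Cauchy--Schwarz inequality give
\begin{equation}\label{CR}
f'(p)=\mathrm{Cov}_p\Bigl(Y,\sum_{k\ {\rm open}}\frac{u_k-p}{p(1-p)}\Bigr),
\qquad f'(p)^2\le\frac{16}{3}Ne^{-d}\,\Var_pY.
\end{equation}

If the absolute bias exceeds $N/100$ at $p=1/4$ or at $p=3/4$, the first
alternative of eq.~(\ref{tradeoff}) holds. Suppose it does not.
By eq.~(\ref{block}), $\E_p\log Z$ increases by at least $0.085N$ between
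these points, so $f$ increases by at least $0.065N$. At some intermediate $p$
we have $f'(p)\ge0.13N$, and eq.~(\ref{CR}) gives $\Var_pY\ge Ne^d/400$.

By eq.~(\ref{block}), the standard deviation of $\log Z$ is at most
$0.165\sqrt N$. For $d\ge4$ this is less than half that of $Y$. Hence
$\Var_p(Y-\log Z)\ge Ne^d/1600$, which is the second alternative.

For the last assertion, take $d=\lceil\log x\rceil+4$. Since
$2^d\le32x\le32n$, the hypotheses hold after enlarging $C$. Either
alternative gives a mean-square error of at least $(cx/\log x)^2$ for the
random input, and hence for some admissible input. \qed

\end{document}
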